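# The abridged total energy theorem by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cendra, Etchechoury and Ferraro extended Dirac's theory of constraints to foliated constraint submanifolds. Their main theorem says that one Dirac bracket and one "abridged total energy" give the equations of motion on all nearby leaves at once. We prove it by comparing the dimensions of two affine subspaces of a tangent space. The proof constructs no first class constraints and does not solve the consistency equations. It also removes two constant rank hypotheses, and the hypotheses that remain are necessary.

## 1. Introduction

**Known results.** Dirac [6; 7, p. 42] wrote constrained dynamics in the form $\dot F\approx\{F,H_T\}^*$, where $H_T$ is the total Hamiltonian and $\{\,,\}^*$ is the Dirac bracket. Gotay, Nester and Hinds [8] put his constraint algorithm in geometric form. The description of the Dirac bracket through symplectic submanifolds goes back to Śniatycki [9]. Its description as a projection of Hamiltonian vector fields is also standard; see [4, Appendix B]. Bates and Śniatycki [1] extend several of Dirac's constructions to nonconstant rank. A recent review of the usual method, which separates first and second class constraints, is [2].

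Cendra, Etchechoury and Ferraro [3] treat integrable Dirac dynamical systems, whose constraint submanifolds are foliated. There the total Hamiltonian depends on the leaf. Their main theorem, in §7.1 of [3], replaces it by an abridged total energy that does not. I know of no other proof of that theorem. Theirs, in §§3.3, 3.4 and 7.1, proceeds as follows.

1. On one leaf, choose second class constraints $\chi$ and construct primary and secondary first class constraints $\psi=\phi+\alpha\chi$.
2. Solve the consistency equations for the multipliers of the primary $\chi$, and extend them off the leaf. This gives a first class total energy.
3. Pass to the Dirac bracket, expand the $\psi$ again, and discard the terms containing $\chi$.
4. Repeat with shifted constraints on nearby leaves, and check that the outcome does not depend on the leaf.

**What is new.** The auxiliary functions in this argument all cancel from the answer, and we avoid constructing them. At each point, every admissible velocity belongs to the family generated by the abridged total energy. This inclusion is a pointwise form of Dirac's observation that the two brackets give the same evolution. The family has exactly as many parameters as the space of admissible velocities has dimensions, so the inclusion is an equality. This count replaces the constructions in 1–4 and treats all leaves together.

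Section 2 states the theorem and Section 3 proves it, using only linear algebra and elementary facts about manifolds, symplectic forms and ordinary differential equations. Section 4 checks that it contains the theorem of [3] and shows that its hypotheses are sharp. An independent appendix proves the constraint algorithm theorem of [3, §5], whose proof is left to the reader there. No result of [3] is used.

## 2. The theorem

All objects are smooth and finite dimensional. On a symplectic manifold $(P,\Omega)$ put $i_{X_F}\Omega=dF$ and $\{F,G\}=dF(X_G)$.

Let $0\le a'\le a\le b$, and let $\phi_1,\dots,\phi_b$ be functions on $P$ with pointwise independent differentials. Write $X_i=X_{\phi_i}$. The *primary* and *final* constraint submanifolds are
$$
\mathbf S'=\{\phi_1=\dots=\phi_{a'}=0\},\qquad \mathbf S=\{\phi_1=\dots=\phi_a=0\}.
$$
The equations $(\phi_{a+1},\dots,\phi_b)=C$ foliate them by leaves $S'_C$ and $S_C=S'_C\cap\mathbf S$. Thus $S_C$ is a level set of all the $\phi_i$, and $S'_C$ is a level set of those with index in
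$$
I=\{1,\dots,a'\}\cup\{a+1,\dots,b\}.
$$

Let $D$ be the Dirac structure on $\mathbf S'$ whose presymplectic leaves are the $S'_C$, with the pullbacks of $\Omega$. Given an energy $\mathcal E\in C^\infty(P)$, the *Dirac dynamical system* is $\dot x\oplus d(\mathcal E|_{\mathbf S'})(x)\in D_x$. By the definition of $D$, this means
$$
\dot x\in T_xS'_C,\qquad (i_{\dot x}\Omega-d\mathcal E)\big|_{T_xS'_C}=0, \tag{1}
$$
where $S'_C$ is the leaf through $x$. For $x\in\mathbf S$, let $\mathrm{Sol}_x$ be the set of vectors $\dot x\in T_x\mathbf S$ satisfying (1).

Let $\Phi=(\{\phi_i,\phi_j\})_{1\le i,j\le b}$, and let $s'(x)$ be the rank of the rows of $\Phi(x)$ indexed by $I$. The hypotheses are:

* **(H1)** $\mathrm{Sol}_x\neq\emptyset$ for every $x\in\mathbf S$.
* **(H2)** $s'$ is locally constant on $\mathbf S$.

Hypothesis (H1) says that $\mathbf S$ is final: no further constraints arise. If $\mathbf S$ is the output of the constraint algorithm, then (H1) holds and every solution curve of (1) lies in $\mathbf S$; see the appendix.

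Call a set $J\subseteq\{1,\dots,b\}$ *adapted at* $x$ if the principal submatrix $\Phi_{JJ}(x)$ is invertible and $|I\cap J|=s'(x)$. The empty matrix counts as invertible. Wherever $\Phi_{JJ}$ has an inverse $(c^{ij})$, the *Dirac bracket* and its vector fields are defined by
$$
\{F,G\}^*=dF(X_G^*),\qquad X_G^*=X_G-\sum_{i,j\in J}c^{ij}\{\phi_j,G\}\,X_i . \tag{2}
$$
Put $K=I\setminus J$. The *abridged total energy*, with parameter $\lambda\in\mathbb R^K$, is
$$
\mathcal E_\lambda=\mathcal E+\sum_{k\in K}\lambda^k\phi_k .
$$
Neither the bracket nor $\mathcal E_\lambda$ involves $C$.

**Theorem 1.** *Assume (H1) and (H2), and let $x_0\in\mathbf S$. There is a set $J$ adapted at $x_0$. For every such $J$, there is an open neighbourhood $U\subseteq P$ of $x_0$ such that $\Phi_{JJ}$ is invertible on $U$ and $J$ is adapted at every point of $\mathbf S\cap U$. On any such $U$ the following hold.*

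**(a)** *For every $x\in\mathbf S\cap U$, the map $\lambda\mapsto X^*_{\mathcal E_\lambda}(x)$ is a bijection from $\mathbb R^K$ onto $\mathrm{Sol}_x$. In particular, the fields $X^*_{\mathcal E_\lambda}$ are tangent to every $S_C\cap U$.*

**(b)** *The solution curves of (1) in $\mathbf S\cap U$ are exactly the integral curves of the fields $X^*_{\mathcal E_{\lambda(t)}}$ on $U$ that start in $\mathbf S\cap U$. Here $\lambda(t)$ is an arbitrary smooth function, and each solution determines it uniquely. Each solution stays in one $S_C\cap U$, and along it*
$$
\dot F=\{F,\mathcal E\}^*+\sum_{k\in K}\lambda^k\{F,\phi_k\}^*\qquad (F\in C^\infty(U)). \tag{3}
$$
*On $S_C\cap U$ the right side depends only on $F|_{S_C\cap U}$. So the evolution of a function on that leaf can be computed from any extension.*

**(c)** *The bracket $\{\,,\}^*$ is a Poisson bracket on $U$. Its symplectic leaves are the connected components of the level sets of $\phi_J=(\phi_j)_{j\in J}$. After shrinking $U$ around $x_0$ these level sets are connected, and each nonempty $S_C\cap U$ lies in exactly one of them.*

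## 3. Proof

**Choice of $J$ and $U$.** Work at $x_0$. Choose a maximal independent set among the rows of $\Phi$ indexed by $I$, and extend it to a maximal independent set among all rows. Let $J$ be the resulting index set, so that $|I\cap J|=s'(x_0)$.

By skew symmetry, the columns indexed by $J$ span all columns. Hence a linear relation among the rows of $\Phi_{JJ}$ also holds among the corresponding full rows of $\Phi$, and so is trivial. Thus $J$ is adapted at $x_0$. For any adapted $J$, the neighbourhood $U$ exists by (H2) and continuity of $\det\Phi_{JJ}$.

**Proof of (a).** At any point of $U$, the equations $d\phi_j(X_G+\sum_{i\in J}\mu^iX_i)=0$, $j\in J$, have the invertible coefficient matrix $\Phi_{JJ}$. Their unique solution gives (2). In other words,
$$
X_G^*\ \text{ is the only vector in }\ X_G+\operatorname{span}\{X_j:j\in J\}\ \text{ annihilated by } d\phi_J. \tag{4}
$$

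Now fix $x\in\mathbf S\cap U$ and evaluate everything at $x$. The covectors vanishing on $T_xS'_C$ are the linear combinations of the $d\phi_i$, $i\in I$. Therefore
$$
\mathrm{Sol}_x=\Big\{v=X_{\mathcal E}+\sum_{i\in I}u^iX_i\ :\ u\in\mathbb R^I,\ \ d\phi_1(v)=\dots=d\phi_b(v)=0\Big\}. \tag{5}
$$
The conditions on $u$ are the consistency equations
$$
\{\mathcal E,\phi_j\}+\sum_{i\in I}u^i\,\Phi_{ij}=0,\qquad j=1,\dots,b. \tag{6}
$$
This linear system has rank $s'(x)$ and is solvable by (H1). Since the $X_i$ are independent, $\mathrm{Sol}_x$ is an affine space of dimension $|I|-s'(x)=|K|$.

Take $v\in\mathrm{Sol}_x$ as in (5) and put $\lambda=(u^k)_{k\in K}$. Then
$$
v=X_{\mathcal E_\lambda}+\sum_{j\in I\cap J}u^jX_j\qquad\text{and}\qquad d\phi_J(v)=0,
$$
so $v=X^*_{\mathcal E_\lambda}$ by (4). Thus the image of the affine map $\mathbb R^K\to T_xP$, $\lambda\mapsto X^*_{\mathcal E_\lambda}$, contains the $|K|$-dimensional affine space $\mathrm{Sol}_x$. The map is therefore injective, with image exactly $\mathrm{Sol}_x$. Finally, $\mathrm{Sol}_x\subseteq T_xS_C$ by (5).

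**Proof of (b).** A solution curve in $\mathbf S\cap U$ has $\dot x\in\mathrm{Sol}_x$. By (a),
$$
\dot x=X^*_{\mathcal E}+\sum_{k\in K}\lambda^k(t)X^*_{\phi_k}
$$
for a unique $\lambda(t)$. This function is smooth because the $X^*_{\phi_k}$ are independent, again by (a).

Conversely, for any smooth $\lambda(t)$, the field on the right is tangent to each closed submanifold $S_C\cap U$ of $U$. By uniqueness for ordinary differential equations, an integral curve starting there stays there. It then solves (1) by (a).

Applying $dF$ gives (3). The right side of (3) is the derivative of $F$ along a vector tangent to $S_C$, so it depends only on $F|_{S_C\cap U}$.

**Proof of (c).** This is the standard argument; compare [9] and [3, §3.3]. Let $N$ be a level set of $\phi_J$ in $U$. A vector in the kernel of $\Omega|_N$ lies in $(TN)^\Omega=\operatorname{span}\{X_j:j\in J\}$ and is annihilated by $d\phi_J$. It is zero by (4) with $G=0$. So $N$ is symplectic.

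By (4), $X_G^*$ is tangent to $N$, and $i_{X_G^*}\Omega-dG$ vanishes on $TN$. Hence $X_G^*|_N$ is the Hamiltonian vector field of $G|_N$, and
$$
\{F,G\}^*|_N=\{F|_N,G|_N\}_N .
$$
The Poisson identities therefore hold on every $N$, and so on $U$. The vectors $X^*_G(x)$ fill $T_xN$, which identifies the symplectic leaves.

The map $\phi_J$ is constant on each $S_C$. Its level sets are connected if $U$ is a box in a chart that has the $\phi_j$ among its coordinates. ∎

## 4. Strength of the result

### Theorem 1 contains the theorem of [3]

*Setting.* Our $P$ is the neighbourhood on which the constraints of [3, §7.1] are regular. Our $C$ is the vector written $(0,0,C_{(a+1,b)})$ there.

*Hypotheses.* In [3, §§3.4 and 7.1] it is assumed that the solutions of (6) form a nonempty affine bundle over $\mathbf S$, with the same $s'$ on all leaves near $S_0$. This gives (H1) and (H2). If these assumptions are made only for $C$ near $0$, replace $P$ by the open set on which $(\phi_{a+1},\dots,\phi_b)$ is near $0$.

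*Choices.* The adapted second class constraints of [3] consist of $s'$ functions $\chi'$ among the $\phi_i$, $i\in I$, and $2s-s'$ functions $\chi''$ among the other $\phi_i$. Here $2s=\operatorname{rank}\Phi$, and the $2s$ corresponding rows of $\Phi$ are independent. These are exactly the sets $J$ constructed at the start of Section 3. For them, $\{\,,\}^*$ and $\mathcal E_\lambda$ are the bracket $\{\,,\}_{(\chi)}$ and the energy $\mathcal E_{AT}$ of [3].

*Conclusions.* Parts (a) and (b) give the equations of motion, the invariance of the leaves, and the evolution of functions on a leaf. Part (c) places each $S_C\cap U$ in a unique symplectic leaf, on which the $\chi$ are constant. When $s'$ is constant, one may take $U=\{\det\Phi_{JJ}\ne0\}$ in (a) and (b). So a choice made on $S_0$ is valid on every leaf, wherever its bracket is defined.

Two further rank conditions are assumed in [3]: that $\Phi$ has constant rank on an open set, and that $\ker(\Omega|_{S'_C})$ is regular, with dimension independent of $C$. We used neither.

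### The remaining hypotheses are necessary

**Proposition 2.** *Assume neither (H1) nor (H2). Let $x\in\mathbf S$ and let $\Phi_{JJ}(x)$ be invertible. Then*
$$
\mathrm{Sol}_x=\{X^*_{\mathcal E_\lambda}(x):\lambda\in\mathbb R^K\} \tag{7}
$$
*if and only if $\mathrm{Sol}_x\ne\emptyset$ and $J$ is adapted at $x$. Consequently, (H1) and (H2) hold if and only if every point of $\mathbf S$ has a neighbourhood in $\mathbf S$ on which (7) holds for one fixed $J$.*

*Proof.* The proof of (a) is pointwise and gives sufficiency. Conversely, suppose (7) holds. Then $\mathrm{Sol}_x$ is nonempty, and has dimension $|I|-s'(x)$ by (5) and (6). The vectors $X^*_{\phi_k}$, $k\in K$, are independent, because they equal the $X_k$ modulo $\operatorname{span}\{X_j:j\in J\}$. Hence $|I|-s'(x)=|K|$, that is, $s'(x)=|I\cap J|$. The last assertion follows from this and Theorem 1. ∎

**Example.** Theorem 1 covers systems that the theorem of [3] does not. On $T^*\mathbb R^3$ take $a'=0$, $a=2$, $b=3$ and
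$$
\phi_1=q_2,\qquad \phi_2=q_3+p_1p_2,\qquad \phi_3=p_1,\qquad \mathcal E=q_1(\phi_1^2+\phi_2^2).
$$
Equation (1) forces $0=\dot p_1=-(\phi_1^2+\phi_2^2)$, which defines $\mathbf S$. On $\mathbf S$ we have $d\mathcal E=0$, $\mathrm{Sol}_x=\mathbb R\,\partial_{q_1}$ and $s'=0$. So Theorem 1 applies, with $J=\emptyset$.

But $\{\phi_1,\phi_2\}=p_1$, so $\Phi$ has rank $0$ on $S_0$ and rank $2$ on every other leaf. No change of defining functions removes this jump, since $\operatorname{rank}\Phi=b-\dim\ker(\Omega|_{S_C})$ on $S_C$.

## Appendix. The constraint algorithm

Let $M$ be an $n$-manifold and $\mathcal E\in C^\infty(M)$. Let $D\subset TM\oplus T^*M$ be a Dirac structure, not necessarily integrable. Thus $D$ is a smooth subbundle with fibres
$$
D_x=\{(v,\alpha):v\in E_x,\ \alpha|_{E_x}=\omega_x(v,\cdot)\},
$$
where $\omega_x$ is a skew form on a subspace $E_x\subseteq T_xM$ [5, §1.1]. The dimension of $E_x$ may vary.

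For $W\subseteq E_x$, let $W^\omega\subseteq E_x$ be its $\omega_x$-orthogonal. The algorithm of [3, §5] starts from $M_0=M$ and sets
$$
M_{k+1}=\{x\in M_k:\ d\mathcal E(x)\text{ vanishes on }(E_x\cap T_xM_k)^\omega\}.
$$
As there, assume that every $M_k$ is a submanifold. The argument below follows the pattern of [8].

**Theorem 3.** *The sequence stabilizes at some $M_c$. For $x\in M_c$ put $\mathrm{Sol}_x=\{v\in T_xM_c:(v,d\mathcal E(x))\in D_x\}$.*

**(a)** *The solutions of $(\dot x,d\mathcal E(x))\in D_x$ are exactly the curves in $M_c$ with $\dot x\in\mathrm{Sol}_x$.*

**(b)** *$\mathrm{Sol}_x$ is a nonempty affine space of dimension $d(x)=\dim(\ker\omega_x\cap T_xM_c)$.*

**(c)** *If $d$ is locally constant, then $\mathrm{Sol}$ is a smooth affine bundle, and the solutions are exactly the integral curves of its time-dependent sections. They are unique for every initial point in $M_c$ if and only if $d\equiv0$.*

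*Proof.* If $x\in M_{n+1}$, then $M_k$ and $M_{k+1}$ have the same dimension at $x$ for some $k\le n$. They then coincide near $x$. So do all later terms, because the recursion is local. Hence $M_{n+2}=M_{n+1}$.

For a subspace $W\subseteq E_x$, the image of $W\to E_x^*$, $v\mapsto\omega_x(v,\cdot)$, has annihilator $W^\omega$. So $M_{k+1}$ consists of those $x\in M_k$ at which $(v,d\mathcal E(x))\in D_x$ for some $v\in T_xM_k$. A solution curve in $M_k$ thus lies in $M_{k+1}$, and induction gives (a).

The equality $M_{c+1}=M_c$ says that every $\mathrm{Sol}_x$ is nonempty. The associated homogeneous equation has solution space $\ker\omega_x\cap T_xM_c$. This gives (b).

For (c), consider the bundle map
$$
D|_{M_c}\longrightarrow (TM|_{M_c}/TM_c)\oplus T^*M|_{M_c},\qquad (v,\alpha)\mapsto([v],\alpha).
$$
Its kernel has dimension $d$, so its rank is locally constant. By (b), the section $(0,d\mathcal E)$ lies in its image. The preimage of this section is therefore a smooth affine bundle, and $(v,\alpha)\mapsto v$ identifies it with $\mathrm{Sol}$. Integral curves of time-dependent sections of $\mathrm{Sol}$ are solutions by (a).

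For the converse, embed $M$ in some $\mathbb R^m$. For $w\in\mathbb R^m$ and $y\in M_c$, let $Y_w(y)$ be the point of $\mathrm{Sol}_y\subseteq\mathbb R^m$ nearest to $w$. It depends smoothly on $(w,y)$, and any solution $x(t)$ is an integral curve of the time-dependent section $Y_{\dot x(t)}$.

If $d\equiv0$, then $\mathrm{Sol}$ is a single vector field, so solutions are unique. If $d(x)>0$, take distinct $v,w\in\mathrm{Sol}_x$. The integral curves of $Y_v$ and $Y_w$ through $x$ are distinct solutions. ∎
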